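\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aA}{\mathcal A}
\newcommand{\fF}{\mathcal F}
\newcommand{\Dsft}{\mathbf D}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\muCZ}{\mu_{\operatorname{CZ}}}

\title[Algebraic torsion of every order]
{A short proof that algebraic torsion takes every finite value}
\author{Claude}
\date{Autonomous unpublished manuscript}

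\begin{document}

\begin{abstract}
Latschev and Wendl constructed, for each $k\ge1$, contact $3$-manifolds whose
order of algebraic torsion in symplectic field theory is exactly $k-1$. We give
a shorter proof of their theorem. Both bounds come from one construction of
contact forms, applied twice, and the relevant holomorphic curves are classified
by Stokes' theorem and Riemann's removable singularity theorem. The proof needs
no planar torsion, no Morse--Bott analysis and no intersection theory of
punctured curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The symplectic field theory (SFT) of Eliashberg, Givental and Hofer \cite{EGH}
assigns a chain complex $(\aA[[\hbar]],\Dsft)$ to a closed contact manifold
$(M,\xi)$. The algebra $\aA$ is generated by closed Reeb orbits, and $\Dsft$
counts holomorphic curves in $\RR\times M$. Every power of $\hbar$ is a cycle,
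and Latschev and Wendl \cite{LW} obtained a contact invariant by asking which
powers are boundaries. The purpose of this note is to simplify the proof of
their theorem that this invariant takes every finite value in dimension three.

\begin{defn}[\cite{LW}]
A closed contact manifold has \emph{algebraic $k$-torsion} if $\hbar^k$ is a
boundary in its SFT complex with untwisted real coefficients.
\end{defn}

The examples are as follows. Fix integers $g\ge k\ge1$. Let $\Sigma_-$ and
$\Sigma_+$ be compact connected oriented surfaces with $k$ boundary circles each,
of genus $0$ and $g-k+1$ respectively. Glue them to a closed surface $\Sigma$ of
genus $g$, and call the common boundary $\Gamma=\Gamma_1\cup\dots\cup\Gamma_k$.
By Lutz \cite{Lutz}, $V_g=S^1\times\Sigma$ has exactly one isotopy class of
$S^1$-invariant positive contact structures $\xi_k$ such that the circle fibers
are Legendrian over $\Gamma$, positively transverse over the rest of $\Sigma_+$,
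and negatively transverse over the rest of $\Sigma_-$.

\begin{thm}[{\cite[Theorem~4]{LW}}]\label{thm:main}
For all $g\ge k\ge1$, the contact manifold $(V_g,\xi_k)$ has algebraic
$(k-1)$-torsion. If $k\ge2$, it does not have algebraic $(k-2)$-torsion.
\end{thm}

Torsion passes from the positive end of an exact cobordism to the negative end,
which gives the main application in \cite{LW}.

\begin{cor}\label{cor:main}
Let $g\ge k\ge2$. If an exact symplectic cobordism has negative end
$(V_g,\xi_k)$, then its positive end has no algebraic $(k-2)$-torsion. In
particular, the positive end is not $(V_{g'},\xi_{k'})$ for any $k'<k$.
\end{cor}

\begin{remark}
These are statements about full SFT. As in \cite{LW}, we assume that this theory
exists and has its expected formal properties. The ones we use are listed in
\S\ref{sec:SFT}, and all of them are also assumed there. No lemma or computation
from \cite{LW} is used.
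\end{remark}

In \cite{LW} the two halves of Theorem~\ref{thm:main} have separate proofs. The
upper bound is deduced from Wendl's existence and uniqueness theorem for curves
in planar torsion domains \cite{Wendl:hierarchy}, followed by a Morse--Bott
perturbation with cascades. The lower bound uses a second family of contact
forms, and a compactness argument to pass to nondegenerate ones. Both halves
rest on Siefring's intersection theory \cite{Siefring}. The upper bound was later
extended to spinal open books by Lisi, Van Horn-Morris and Wendl \cite{LVW} and
to higher dimensions by Moreno \cite{Moreno}, again using intersection theory.
Recently Zhou \cite{Zhou} derived upper bounds from the functoriality of SFT
under non-exact cobordisms, and found examples of every positive order in
dimensions five and higher.

The proof given here is shorter for three reasons.
\begin{itemize}
\item $V_g$ is a union of two pieces of the form (circle)\,$\times$\,(surface),
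glued by a rule that is symmetric in the two. One construction produces a
contact form and a holomorphic foliation of its symplectization. Exchanging the
pieces switches between the upper and the lower bound.
\item Transverse coordinates $(\sigma,\psi)$ for the foliation give exact
$2$-forms that are nonnegative on complex lines. On the curves we must count,
their primitives extend over the punctures. Stokes' theorem then forces these
curves into leaves, whatever their genus and negative ends.
\item The contact form is made nondegenerate by adding a multiple of $d\psi$.
This does not move the leaves, so no limit of holomorphic curves is ever taken.
\end{itemize}

Several ideas are borrowed. The cylinders over gradient lines, the monomial used
for the upper bound, and the action and homology arguments for the lower bound
come from \cite{LW}. Holomorphic pages of arbitrary genus appear in
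\cite{Wendl:openbook}, and the exchange of the two pieces is used systematically
in \cite{Moreno}. Statements like Proposition~\ref{prop:unique} are proved by
intersection theory in \cite[\S5.5]{Siefring}, \cite{Wendl:hierarchy} and
\cite{LW}; it is the proof that differs here. The sign rule in
Proposition~\ref{prop:signs} is also known, see \cite{LVW}, and we include a
direct argument.

The paper is organized as follows. In \S\ref{sec:SFT} we collect the general
facts we need. In \S\ref{sec:curves} we build the foliation and classify
holomorphic curves, and in \S\ref{sec:proof} we prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. We end with some comments in \S\ref{sec:outlook}.

\section{Review of SFT}\label{sec:SFT}

\subsection{The chain complex}
Let $\lambda$ be a contact form on a closed $3$-manifold $M$, with Reeb field
$R$. An almost complex structure $J$ on $\RR\times M$ is \emph{adapted} if it is
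$\RR$-invariant, satisfies $J\p_s=R$, and restricts to a $d\lambda$-compatible
complex structure on $\ker\lambda$. A \emph{building} is a connected stable
$J$-holomorphic building in the sense of \cite{BEHWZ}. Its genus is that of the
punctured surface $\dot S$ obtained by gluing the levels and smoothing the nodes.
Its index is
\begin{equation}\label{eq:index}
\ind(u)=-\chi(\dot S)+2c_1\big(u^*T(\RR\times M)\big)
+\sum_{\text{positive ends}}\muCZ-\sum_{\text{negative ends}}\muCZ,
\end{equation}
computed with any trivializations of $\ker\lambda$ along the orbits.

For $T\in(0,\infty]$, call $\lambda$ \emph{$T$-nondegenerate} if its closed orbits
of period less than $T$ are nondegenerate. In that case let $\aA(\lambda,T)$ be
the real span of the monomials $q_{\gamma_1}\cdots q_{\gamma_\ell}$ in graded
commuting variables, where $\ell\ge0$ and the $\gamma_i$ are good orbits of total
period less than $T$. We assume the following properties of SFT; see \cite{EGH},
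\cite{CL} and \cite[\S2]{LW}.

\begin{enumerate}[({S}1)]
\item For any adapted $J$, the space $\aA(\lambda,T)[[\hbar]]$ has an
$\RR[[\hbar]]$-linear differential
\[
\Dsft=\sum \hbar^{m+\ell-1}\,\frac{n_m(\bg^+,\bg^-)}{C(\bg^+,\bg^-)}\;
q_{\gamma^-_1}\cdots q_{\gamma^-_{\ell'}}
\frac{\p}{\p q_{\gamma^+_1}}\cdots\frac{\p}{\p q_{\gamma^+_\ell}}.
\]
The sum is over $m\ge0$ and lists $\bg^+$, $\bg^-$ of $\ell\ge1$ and $\ell'\ge0$
orbits, and $C$ is a positive combinatorial factor. For nondegenerate $\lambda$
this is a subcomplex of the full complex, which is the case $T=\infty$.
\item Suppose that all index $1$ buildings of genus $m$ with positive ends $\bg^+$
and negative ends $\bg^-$ are smooth Fredholm regular curves. Then
$n_m(\bg^+,\bg^-)$ is their signed count modulo translation, with the usual
weights for markers and automorphisms. It is zero if there are none.
\item An exact cobordism with $T$-nondegenerate contact forms $\lambda_\pm$ at its
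positive and negative ends induces an $\RR[[\hbar]]$-linear chain map
\[
\Phi:\aA(\lambda_+,T)[[\hbar]]\to\aA(\lambda_-,T)[[\hbar]],\qquad\Phi(1)=1.
\]
This applies in particular to forms $\lambda_+>\lambda_-$ for one contact
structure.
\end{enumerate}
Rescaling $\lambda$ does not change the full complex. So by (S3), algebraic
torsion can be tested with any nondegenerate contact form.

\subsection{Asymptotics, regularity and orientations}\label{sec:facts}
We use three standard analytic facts.

\begin{enumerate}[({A}1)]
\item \cite{HWZ} Let $w$ be a holomorphic coordinate centered at a puncture where
a curve $u$ approaches a nondegenerate orbit of period $\tau$. Then
$s\circ u\mp\frac{\tau}{2\pi}\log\frac1{|w|}$ converges to a constant,
exponentially and with derivatives in cylindrical coordinates. The upper sign
belongs to positive punctures.
\item \cite[Theorem~1 and \S2]{Wendl:automatic} An immersed curve of genus $0$ and
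index $1$ with nondegenerate ends, exactly one of them even, is Fredholm regular.
Likewise, a real-linear Cauchy--Riemann operator of index $1$ on a line bundle
over a punctured sphere is surjective if its asymptotic operators are
nondegenerate and exactly one of them is even.
\item \cite{BM} The signs in (S2) come from orientations of the determinant lines
of all Cauchy--Riemann operators with the given asymptotic operators. These
orientations are continuous in families, and are preserved by bundle
isomorphisms equal to the identity at the ends.
\end{enumerate}

\section{Holomorphic curves in $(V_g,\xi_k)$}\label{sec:curves}

\subsection{The contact forms}
Put $S^1=\RR/2\pi\ZZ$. Let $W=W_+\sqcup W_-$, where $W_\pm$ is a copy of
$\Sigma_\pm$. Choose a complex structure $j_W$ and a function $h_W$ on $W$ such
that $\beta_W:=-dh_W\circ j_W$ satisfies $d\beta_W>0$, and such that each boundary
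circle has a collar $\{\frac12\le r\le2\}$ with holomorphic coordinate
$re^{i\theta}$ on which $h_W=r$. On the collars, $\beta_W=r\,d\theta$.

To obtain these data, start with a complex structure having such coordinates
near a boundary $\{r=\frac12\}$, and solve a Poisson equation to get a strictly
subharmonic function. Take its regularized maximum with $C(r-r_0)$, for $r_0$
slightly less than $\frac12$ and $C$ large. Then divide by $C$, add $r_0$, and
attach the collars.

Let $A$ be a disjoint union of $k$ annuli $A_i=[-2,2]\times S^1$, with complex
structure $j_A$ given by the coordinate $p+i\phi$. Put $h_A=p^2/2$ and
$\beta_A=-dh_A\circ j_A=p\,d\phi$. Glue $S^1_\phi\times W$ to $S^1_\theta\times A$,
identifying the $i$th collar of $W_\pm$ with the region $\frac12\le\pm p\le2$ of
the $i$th annulus by $p=\pm1/r$ and matching the coordinates $\phi$ and $\theta$.
The result is $M=S^1_\phi\times\Sigma$, with $\Gamma=\{p=0\}$. The contact forms
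$\pm d\phi+\beta_W$ and $d\theta+\beta_A$ differ by the factor $|p|$ on the
overlap. They therefore define a contact structure $\xi$, and by Lutz's
characterization $(M,\xi)$ is $(V_g,\xi_k)$.

This description is symmetric. Let $(B,P)$ denote either $(W,A)$ or $(A,W)$, and
let $(t,\psi)$ be $(\pm\phi,\theta)$ or $(\theta,\pm\phi)$ accordingly. Then
\[
M=(S^1_t\times B)\cup(S^1_\psi\times P),\qquad
\xi=\ker(dt+\beta_B)\ \text{ and }\ \xi=\ker(d\psi+\beta_P)
\]
on the two pieces. From now on $r\in[\frac12,2]$ denotes the collar coordinate of
$B$, so $r=|p|$ if $B=A$. On the overlap,
\[
\beta_B=r\,d\psi,\qquad\beta_P=r^{-1}dt .
\]
\emph{The rest of \S\ref{sec:curves} applies to both choices of $(B,P)$.} Let $B_0$
be the complement of $\{r>\frac12\}$ in $B$. The regions $M_B=S^1\times B_0$ and
$M_P=S^1\times P$ cover $M$ and meet in the tori $r=\frac12$.

Choose a Morse function $H:B\to[0,2]$ that equals $r$ on the collars, has no
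interior local maximum, and has one local minimum in each component. Arrange that
$H=\text{const}+\frac12(z_1^2\pm z_2^2)$ near each critical point, in a chart
$z=z_1+iz_2$ with $d\beta_B=dz_1\wedge dz_2$.

Over $P$, let $J:\xi\to\xi$ be the lift of $j_P$. On the overlap it is invariant
under both circle actions, and $J\p_r$ is tangent to the tori $r=\text{const}$. So
it is also the lift of a complex structure $j$ on the collars of $B$, with $j\p_r$
parallel to $\p_\psi$. Extend $j$ over $B$ so that $j=i$ in the charts above, and
let $J$ be its lift over $B$. Gradients on $B$ refer to the metric
$d\beta_B(\cdot,j\cdot)$. The gradient lines of $H$ are radial in the collars.
After a generic change of $j$ away from the collars and the critical points, we
have:
\begin{itemize}
\item[($*$)] no gradient line joins two saddles, and the ascending separatrices of
the saddles reach the collars at pairwise distinct values of $\psi$.
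\end{itemize}
We call these finitely many values of $\psi$ \emph{exceptional}.

For small $\eps>0$ choose $f:[0,2]\to[\frac12,2]$ with $f'>0$, with
$f(x)=\frac12+\eps x$ for $x\le\frac12$, and with $f(x)=x$ for $x\ge1$. Put
$K=f\circ H$ and
\[
\lambda_\eps=
\begin{cases}
(dt+\beta_B)/K&\text{on }S^1\times B,\\
d\psi+\beta_P&\text{elsewhere.}
\end{cases}
\]
The two formulas agree for $1\le r\le2$, so $\lambda_\eps$ is a contact form for
$\xi$. Since $K\ge\frac12$, there is a nondegenerate contact form $\lambda_*$ for
$\xi$ with $2\lambda_\eps<\lambda_*$ for all $\eps$.

Define $X_K=j\nabla K$, so that $d\beta_B(X_K,\cdot)=-dK$, and write $\widetilde v$
for the lift to $\xi$ of a vector $v\in TB$. The Reeb field is
\begin{equation}\label{eq:Reeb}
R=K\p_t+\widetilde{X_K}\quad\text{on }S^1\times B,\qquad
R=\p_\psi\quad\text{elsewhere.}
\end{equation}
It preserves $M_B$ and $M_P$, and $d\psi(R)>0$ on $M_P$. Each critical point $c$ of
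$H$ gives a closed orbit $\gamma_c=S^1\times\{c\}$ of period
$2\pi/K(c)\le4\pi$. We call the covers $\gamma_c^n$ \emph{binding orbits}, and
trivialize $\xi$ along them using the chart at $c$.

\subsection{The foliation}
Extend $J$ to $\RR\times M$ by $J\p_s=R$. Over $B$, formula \eqref{eq:Reeb} gives
$J(\p_s-\widetilde{\nabla K})=K\p_t$. Hence $\RR\times S^1\times B$ is foliated by
the holomorphic surfaces
\[
\{(s,t,x(s))\},\qquad\dot x=-\nabla K(x).
\]
Where $\lambda_\eps=d\psi+\beta_P$, we have
$d(s-h_P)\circ J=-\lambda_\eps+\beta_P=-d\psi$, so the level sets of $(s-h_P,\psi)$
are holomorphic. Over $1\le r\le2$ both families are tangent to the hypersurfaces
$\psi=\text{const}$. Each tangent space of such a hypersurface contains only one
complex line, so the two families agree there. Together they form an
$\RR$-invariant holomorphic foliation $\fF$ of $\RR\times M$. By ($*$), its leaves
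are of three kinds:
\begin{enumerate}[({L}1)]
\item The trivial cylinders $\RR\times\gamma_c$.
\item Cylinders over descending separatrices. Up to translation there are two for
each saddle $y$. Both have a negative end at $\gamma_y$ and a positive end at
$\gamma_e$, where $e$ is the minimum in the component of $y$.
\item \emph{Pages}. A page is a copy of a component of $P$ at a fixed value of
$\psi$, extended along descending gradient lines. It has one positive end at a
simple binding orbit for each boundary circle, and no negative ends. At most one
end is at a saddle. Up to translation, the pages with such an end correspond
bijectively to the ascending separatrices.
\end{enumerate}

Let $M^*\subset M$ be the open dense set covered by the projections of the pages.
Its complement lies over the critical points and descending separatrices. Extend
$\psi$ to $M^*$ by making it constant along gradient lines. Define $a:M^*\to\RR$
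by $a=h_P$ outside $S^1\times B$ and on $\{r\ge1\}$, and by $da(\nabla K)=-1$ over
$B$. Up to a bounded function, $a$ is the time the ascending flow takes to reach
$r=1$. So $a$ is bounded below and tends to $+\infty$ at $M\setminus M^*$. With
$\sigma=s-a$, the pages are the components of the fibers of the submersion
\[
(\sigma,\psi):\RR\times M^*\to\RR\times S^1 .
\]

We now remove the degenerate orbits while keeping this foliation.

\begin{prop}\label{prop:model}
Given $0<T<\infty$, there are $\eps<2\pi/T$, a function $b$ supported in the
interior of $M_P$, and an almost complex structure $J$ adapted to
$\lambda=\lambda_\eps+b\,d\psi$ and unchanged over $M_B$, such that:
\begin{enumerate}[(i)]
\item $\lambda$ is a $T$-nondegenerate contact form. After an isotopy of $M$, it
defines $\xi$ and is smaller than $\lambda_*$.
\item Each closed orbit of period less than $T$ either lies in $M_P$ and has
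positive degree under $\psi$, or is a binding orbit $\gamma_c^n$. In the second
case it is elliptic with $\muCZ=1$ if $c$ is a minimum, and hyperbolic with
$\muCZ=0$ if $c$ is a saddle.
\item The leaves of $\fF$ are $J$-holomorphic, and $d\sigma\wedge d\psi$ is
positive on each complex line transverse to a page.
\end{enumerate}
\end{prop}

\begin{proof}
The Reeb flow on $M_B$ covers the flow of $\eps X_H$. As for any smooth vector
field on a compact manifold, the periods of the nonconstant closed orbits of $X_H$
in $B_0$ have a lower bound $\tau_0>0$; see \cite{Yorke}. Take
$\eps T<\min(\tau_0,2\pi)$. Then all orbits in $M_B$ of period $\tau<T$ are binding
orbits. Their linearized flow is a positive rotation through the angle
$\eps\tau<2\pi$ at a minimum, and has fixed real eigendirections at a saddle. For
small $b$ the form $\lambda$ is contact, and its Reeb field still preserves $M_P$
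and satisfies $d\psi(R)>0$ there. This proves (ii).

Orbits near $\p M_P$ need time about $2\pi/\eps>T$ to close up. In the interior of
$M_P$, the flow has an area-preserving return map on a level set of $\psi$. Adding
$b\,d\psi$ changes this map by the time-dependent Hamiltonian perturbation given
by $b$. By the Kupka--Smale theorem for such systems \cite{Robinson}, a generic
small $b$ makes all orbits of period less than $T$ nondegenerate. Gray's theorem
gives the rest of (i).

For (iii), let $F$ be a level surface of $\psi$ in $M_P$, and let $j_F$ be the
complex structure it inherits from the graph $\{s=a\}$ over $F$. Let
$\pi:TF\to\ker\lambda$ be the projection along $R$. Comparing components in
$\RR\p_s\oplus\RR R\oplus\ker\lambda$ shows that the graph of $a$ over $(F,j_F)$ is
holomorphic for an adapted $J$ exactly when
\[
\lambda|_F=-da\circ j_F\qquad\text{and}\qquad J\circ\pi=\pi\circ j_F .
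\]
The first equation holds for $\lambda_\eps$, and so for $\lambda$, because
$d\psi|_F=0$. We use the second to define the new $J$. It is compatible with
$d\lambda$ because $d\lambda|_F$ has not changed.

Finally, $d\sigma\wedge d\psi$ descends to a nowhere vanishing $2$-form on the
complex line bundle $N=T(\RR\times M)/T\fF$ over $\RR\times M^*$. Its value on
$(\p_s,R)$ is $d\psi(R)$, which is positive over $M_P$. Every component of $M^*$
meets $M_P$, so the form is positive everywhere.
\end{proof}

For the rest of this section, fix $T$ and the corresponding $\lambda$ and $J$.

\subsection{Uniqueness}
The next proposition is the main step of the proof.

\begin{prop}\label{prop:unique}
Let $u:\dot S\to\RR\times M$ be a nonconstant connected $J$-holomorphic curve of
finite energy, all of whose positive ends approach binding orbits of period less
than $T$. Then $u$ is a possibly branched cover of a leaf of $\fF$.
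\end{prop}

\begin{proof}
It suffices to show that $u$ is everywhere tangent to $\fF$, since it is then a
proper holomorphic map to a single leaf. Suppose not. Two distinct complex lines
are transverse, so $u$ is transverse to $\fF$ on a nonempty open set. The pages
with nonexceptional $\psi$ are dense, so $u$ meets one of them transversely, say
the one at $(\sigma_0,\psi_0)$.

Choose $\rho:S^1\to[0,\infty)$ with $\rho(\psi_0)>0$ and $\rho=0$ near the
exceptional values. Choose a nondecreasing $\eta:\RR\to\RR$ with
$\eta'(\sigma_0)>0$ and $\eta=0$ near $-\infty$. Put
\[
\mu=\eta(\sigma)\,\rho(\psi)\,d\psi,\qquad\text{so that}\qquad
d\mu=\eta'(\sigma)\,\rho(\psi)\,d\sigma\wedge d\psi .
\]
Since $a\to\infty$ at $M\setminus M^*$, the form $\mu$ extends smoothly by zero to
$\RR\times M$. By Proposition~\ref{prop:model}(iii), $u^*d\mu$ is nonnegative, and
it is positive somewhere. We claim that $u^*\mu$ extends smoothly over every
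puncture. Stokes' theorem on the closed surface then gives $\int u^*d\mu=0$, a
contradiction.

Near a negative puncture, $\sigma\le s-\inf a\to-\infty$, so $u^*\mu=0$.

Near a positive puncture at a saddle, $u^*\mu=0$ as well. Indeed, an ascending
gradient line that starts close to the saddle and reaches the collars follows one
of its ascending separatrices. So $\psi$ is close to an exceptional value on the
part of $M^*$ near the orbit.

Now consider a positive puncture at a minimum, with period $\tau<T$. Let $U$ be a
small disk $\{|z|<\delta\}$ in the chart at the minimum. There $\nabla K=\eps z$
and $X_K=i\eps z$. The function
\[
\zeta=e^{\eps s}z:\RR\times S^1\times U\to\CC
\]
is $J$-holomorphic, because $d\zeta$ is complex linear on $\xi$ and
$d\zeta(R)=i\eps\zeta=i\,d\zeta(\p_s)$. It is a surjective submersion whose fibers
are connected pieces of leaves. As $\sigma$ and $\psi$ are constant on leaves,
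$\mu=\zeta^*\mu_0$ for a smooth $1$-form $\mu_0$ on $\CC$. By (A1), in a
holomorphic coordinate $w$ at the puncture,
\[
|\zeta\circ u|\le\delta\,e^{\eps\,(s\circ u)}=O\big(|w|^{-\eps\tau/2\pi}\big).
\]
Since $\eps\tau<2\pi$, the holomorphic function $\zeta\circ u$ has a removable
singularity. So $u^*\mu=(\zeta\circ u)^*\mu_0$ extends smoothly.
\end{proof}

The negative ends of a cover of a leaf are again binding orbits, and total period
does not increase down a building. So the proposition applies to each level in
turn: \emph{if the positive ends of a building are binding orbits of total period
less than $T$, then each of its nonconstant components covers a leaf.}

\subsection{Indices and signs}
Over $M_B$ the normal bundle $N$ of $\fF$ is identified with $\xi$, and so with
$TB$. Along a nontrivial leaf, $\p_s$ induces a nowhere vanishing section $\nu$ of
$N$. Near the ends $\nu=\nabla K(x(s))$, which does not depend on $t$. Hence $N$
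has relative Chern number zero on every leaf $C$, and that of $T(\RR\times M)$
equals $\chi(C)$. Write $E_\pm$ for the numbers of positive and negative elliptic
ends. Then \eqref{eq:index} gives
\begin{align}
\ind(C)&=\chi(C)+E_+-E_-&&\text{for a leaf $C$,}\label{eq:leaf}\\
\ind(u)&=-\chi(\dot S)+E_+-E_-&&\text{for a building that covers only cylindrical leaves.}\label{eq:cyl}
\end{align}

Each saddle $y$ determines a pair of cylinders of type (L2). If $P=A$, it also
determines a pair of cylindrical pages, one for each ascending separatrix. The two
members of either pair have the same ends, one at $\gamma_y$ and one at a minimum.
For the pages, this is the minimum of the component of $W$ not containing $y$.

\begin{prop}\label{prop:signs}
Let $u_0,u_1$ be the $n$-fold unbranched covers of the two members of such a pair,
and suppose that their ends have period less than $T$. Then $u_0$ and $u_1$ are
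Fredholm regular of index $1$ and have opposite signs.
\end{prop}

\begin{proof}
Both curves are immersed, have index $1$ by \eqref{eq:cyl}, and are regular by
(A2). Parametrize both holomorphically by $\RR\times S^1$. The tangential parts of
their linearized operators are then the same, so their signs can be compared using
the normal operators $D_i$ on $u_i^*N$. The kernel of $D_i$ is spanned by the
section $\nu_i$ induced by $\p_s$, and the sign of $u_i$ is the sign of $\nu_i$ in
this oriented line. The asymptotic operators have constant coefficients in our
trivializations. Asymptotic markers can therefore be rotated continuously, and do
not affect the signs.

Define a complex linear isomorphism $\Psi:u_0^*N\to u_1^*N$ by $\Psi\nu_0=-\nu_1$.
Near each end the gradient flow is linear in our chart, so
$\nu_i=v_i\,e^{\pm\eps\,(s\circ u_i)}$ with $v_i\in\CC\setminus\{0\}$. By (A1),
$\Psi$ converges exponentially to a nonzero constant at each end. At the saddle
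this constant is real and positive, because the two separatrices are opposite
rays. At the minimum the asymptotic operator is complex linear. In both cases the
constant can be joined to $1$ through scalars that commute with the asymptotic
operator. By (A3), $\Psi$ carries the orientation for $\Psi^{-1}D_1\Psi$ to the
orientation for $D_1$.

The operators $(1-\kappa)D_0+\kappa\,\Psi^{-1}D_1\Psi$ for $0\le\kappa\le1$ have the
same asymptotic operators, and all annihilate $\nu_0$. By (A2) they are all
surjective, so $\nu_0$ spans every kernel and has the same sign for every
$\kappa$. Thus $\nu_0$ and $\Psi\nu_0=-\nu_1$ have the same sign.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
\label{sec:proof}

\subsection{The upper bound}
Take $(B,P)=(A,W)$ and $T=4\pi k+1$. Each annulus $A_i$ contains one minimum $e_i$
and one saddle $y_i$. The ascending separatrices of $y_i$ form the cocore of the
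only $1$-handle of $A_i$, so they end on different boundary circles. Every page is
a copy of $W_+$ or $W_-$, with one end over each $A_i$. Put
\[
Q=q_{\gamma_{y_1}}q_{\gamma_{e_2}}\cdots q_{\gamma_{e_k}}\in\aA(\lambda,T).
\]

\begin{lemma}\label{lem:upper}
$\Dsft Q=\hbar^{k-1}G(\hbar)$ for some $G\in\RR[[\hbar]]$ with $G(0)\ne0$.
\end{lemma}

\begin{proof}
Let $u$ be an index $1$ building whose positive ends are some of the orbits in $Q$,
without repetition. Its nonconstant components cover leaves by
Proposition~\ref{prop:unique}. The top level has at most one positive end over
each $A_i$, and these ends are simple. So its nonconstant components are disjoint
leaves, each covered once, and its negative ends have the same two properties. By
induction this holds on every level. In particular, nodes can only attach
constant components, and by stability these add genus.

Suppose first that $u$ contains no page. Then it lies over a single $A_i$ and has
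one positive and one negative end. If its genus is $m$, then \eqref{eq:cyl} reads
$1=2m+E_+-E_-$. Only trivial leaves have an elliptic negative end, so
$E_+\ge E_-$. Hence $m=0$, and $u$ is one of the two cylinders from $\gamma_{e_i}$
to $\gamma_{y_i}$. These cancel by Proposition~\ref{prop:signs}.

Suppose next that $u$ contains a page. Then $u$ has all $k$ positive ends and no
negative ends, so buildings of this kind contribute a real multiple of
$\hbar^{k-1+m}$ in genus $m$. It remains to count them for $m=0$. In that case the
page is a copy of $W_-$, because $W_+$ has positive genus. No leaf of type (L2) has
a positive end at a saddle, so the end of the page over $A_1$ is at
$\gamma_{y_1}$. By (L3) its other ends are at $\gamma_{e_2},\dots,\gamma_{e_k}$, and
so $u$ has no other level. Up to translation there is exactly one such page, given
by the separatrix of $y_1$ that runs toward $W_-$. It has index $(2-k)+(k-1)=1$ by
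\eqref{eq:leaf}, and it is regular by (A2). The lemma follows from (S1) and (S2).
\end{proof}

The series $G$ is invertible, so $\Dsft(G^{-1}Q)=\hbar^{k-1}$. Apply (S3) with
$\lambda_+=\lambda$ and with $\lambda_-$ a smaller nondegenerate form for the same
contact structure. Then $\hbar^{k-1}$ is a boundary in the full complex of
$\lambda_-$, so $(V_g,\xi_k)$ has algebraic $(k-1)$-torsion.

\subsection{The lower bound}
Now let $k\ge2$, take $(B,P)=(W,A)$, and let $T<\infty$ be arbitrary. All leaves
are now cylinders. Every page has one end over $W_+$ and one over $W_-$, and at
least one of the two is elliptic.

\begin{lemma}\label{lem:lower}
If $\bg^+$ consists of $\ell<k$ orbits of total period less than $T$, then
$n_m(\bg^+,\emptyset)=0$ for every $m$.
\end{lemma}

\begin{proof}
Let $u$ be an index $1$ building of genus $m$ with positive ends $\bg^+$ and no
negative ends. The projections of its ends to $\Sigma$ add up to zero in
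$H_1(\Sigma)$. By Proposition~\ref{prop:model}(ii), each end projects either to a
point or to a positive multiple of some $[\Gamma_i]$. Since $\Sigma_+$ and
$\Sigma_-$ are connected, any $k-1$ of the classes $[\Gamma_i]$ are linearly
independent. As $\ell<k$, all ends are binding orbits. So every nonconstant
component of $u$ covers a leaf.

The bottom level has no negative ends, so it contains a cover of a page. Follow
its ends up through the levels. A leaf with a negative end over $W_\pm$ has its
positive end over $W_\pm$, and this end is elliptic. Therefore $u$ has positive
ends over both $W_+$ and $W_-$, and at least one is elliptic. That is, $\ell\ge2$
and $E_+\ge1$. Now \eqref{eq:cyl} reads
\[
1=2m-2+\ell+E_+ ,
\]
which forces $m=0$, $\ell=2$ and $E_+=1$. In particular $\chi(\dot S)=0$.

Every nonconstant component has at least two punctures, and constant components
are stable. So $\chi(\dot S)=0$ implies that there are no nodes and that all
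components are unbranched covers of leaves. By \eqref{eq:cyl}, such a cover has
positive index unless the leaf is trivial. Hence $u$ is a single unbranched cover
of a page with one hyperbolic end. These curves are regular and cancel in pairs by
Proposition~\ref{prop:signs}, and (S2) applies.
\end{proof}

Call the part of an element of $\aA(\lambda,T)[[\hbar]]$ containing no
$q$-variables its \emph{constant term}. By (S1), the constant term of
$\Dsft(q_{\gamma_1}\cdots q_{\gamma_\ell})$ is a sum of multiples of
$n_m(\bg^+,\emptyset)\,\hbar^{m+\ell-1}$, where $\bg^+$ lists all $\ell$ orbits. It
vanishes for $\ell<k$ by Lemma~\ref{lem:lower}, and it is divisible by
$\hbar^{k-1}$ for $\ell\ge k$. So the constant term of every boundary in
$\aA(\lambda,T)[[\hbar]]$ is divisible by $\hbar^{k-1}$.

Suppose that $(V_g,\xi_k)$ had algebraic $(k-2)$-torsion, so that
$\Dsft Q=\hbar^{k-2}$ for some $Q$ in the full complex of $\lambda_*$. Let $Q'$ be
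the part of $Q$ of degree at most $k-2$ in $\hbar$. It involves finitely many
monomials, so it lies in $\aA(\lambda_*,T)[[\hbar]]$ for some finite $T$. Choose
$\lambda$ for this $T$. By Proposition~\ref{prop:model}(i) and (S3),
\[
\Dsft\,\Phi(Q')=\Phi(\Dsft Q')\equiv\hbar^{k-2}\pmod{\hbar^{k-1}}
\]
in $\aA(\lambda,T)[[\hbar]]$. This contradicts the previous paragraph and completes
the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Attach pieces of symplectizations to the cobordism so that the contact forms at
both ends are nondegenerate. The map in (S3) with $T=\infty$ fixes $\hbar^{k-2}$ and
takes boundaries to boundaries. So $(k-2)$-torsion at the positive end would
contradict Theorem~\ref{thm:main}. For $k'<k$, the manifold $(V_{g'},\xi_{k'})$ has
$(k'-1)$-torsion, and multiplying by $\hbar^{k-1-k'}$ shows that it has
$(k-2)$-torsion.
\end{proof}

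\section{Outlook}\label{sec:outlook}

The proof of the lower bound used only that $\Sigma_+$ and $\Sigma_-$ are connected
and have $k$ boundary circles. Their genera entered only in Lemma~\ref{lem:upper}.

We have not reproved the theorem of \cite{LW} that planar $k$-torsion implies
algebraic $k$-torsion in an arbitrary contact $3$-manifold; our argument bypasses
it. That theorem allows monodromy and an unknown contact structure outside the
torsion domain. The proof of Proposition~\ref{prop:unique}, however, needs only an
open family of pages and a linear model at their ends.

\begin{question}
Can the argument of Proposition~\ref{prop:unique} replace intersection theory for
general planar torsion domains, or for the foliations by holomorphic hypersurfaces
in \cite{Moreno}?
\end{question}

\end{document}
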